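# Second-order coding rates from one cut and the i.i.d. central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hayashi's theorem on the second-order coding rate of discrete memoryless channels, with or without a cost constraint, and of the Gaussian channel. The optimal input need not be unique, and the dispersion may vanish. The converse treats the information variance as a second cost, so that two fixed output laws suffice. The direct part is one application of the central limit theorem in $\mathbb R^3$. Each argument covers the discrete and Gaussian channels together.

## 1. The theorem

Let $W=(W_u)_{u\in\mathcal X}$ be a channel between standard Borel alphabets $\mathcal X$ and $\mathcal Y$, used without memory. Logarithms are natural. For an input law $P$, write $Pf=\int f\,dP$ and let $PW$ be the output law. For a law $Q$ on $\mathcal Y$, put
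$$i_Q(u,y)=\log\frac{dW_u}{dQ}(y),$$
with value $+\infty$ on the singular part. Let $d_Q(u)=D(W_u\|Q)$ and $v_Q(u)$ be its mean and variance under $W_u$. The mutual information and the conditional information variance are
$$I(P)=Pd_{PW},\qquad V(P)=Pv_{PW}.$$
For $Y\sim W_u$ we always have
$$\mathbb E\,e^{-i_Q(u,Y)}\le1,\qquad i_{PW}(u,Y)\le-\log P(\{u\})\quad\text{a.s.}\tag{1}$$
In particular, $V(P)<\infty$ when $\mathcal X$ is finite.

Fix a cost $c:\mathcal X\to\mathbb R$ and a budget $K$ such that $\Pi=\{P:c\in L^1(P),\ Pc\le K\}$ is nonempty. The unconstrained case is $c=0$, $K=0$. A word $x\in\mathcal X^n$ is *admissible* if $\sum_jc(x_j)\le nK$, that is, if its empirical law $P_x$ lies in $\Pi$.

Let $M(n,\varepsilon)$ be the largest size of a code with admissible words and average error at most $\varepsilon\in(0,1)$. Let $M_{\max}(n,\varepsilon)\le M(n,\varepsilon)$ be the same quantity for maximal error.

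Put $C=\sup_\Pi I$, and call $P\in\Pi$ *optimal* if $I(P)=C$. Let $V^-$ and $V^+$ be the infimum and supremum of $V$ over optimal laws. With $\Phi$ the standard normal distribution function, put
$$z=\Phi^{-1}(\varepsilon),\qquad L(\varepsilon)=\sup_{P\text{ optimal}}z\sqrt{V(P)}=\begin{cases}z\sqrt{V^-},&\varepsilon<1/2,\\ z\sqrt{V^+},&\varepsilon\ge1/2.\end{cases}$$
The *Gaussian channel*, scaled to unit noise, has $W_u=\mathcal N(u,1)$, $c(u)=u^2$ and $K=S>0$.

**Theorem** (Hayashi [1, Theorems 1–3 and 5]; Strassen [2] without cost).

**(a)** If $\mathcal X$ is finite, or the channel is Gaussian, then for every $\varepsilon\in(0,1)$,
$$\log M(n,\varepsilon)=nC+L(\varepsilon)\sqrt n+o(\sqrt n),$$
and the same holds for $M_{\max}$. For the Gaussian channel,
$$C=\tfrac12\log(1+S),\qquad V^\pm=\frac{S(S+2)}{2(1+S)^2}.$$

**(b)** For arbitrary alphabets with $C<\infty$, every optimal $P$ with $V(P)<\infty$ and $Pc^2<\infty$ satisfies
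$$\log M_{\max}(n,\varepsilon)\ge nC+z\sqrt{nV(P)}-o(\sqrt n).$$

Hayashi states (b) without the condition $Pc^2<\infty$, which is automatic when there is no cost. Section 6.2 shows that the statement is false if this condition is simply omitted.

Hayashi also states (a) in terms of $E(a)$, the infimum of the $\limsup$ error over code sequences with $\liminf(\log M_n-nC)/\sqrt n\ge a$. That form follows at once: $L(\varepsilon)\ge a$ gives $E(a)\le\varepsilon$, and $L(\varepsilon)<a$ gives $E(a)\ge\varepsilon$. Hence $E(a)=\Phi(a/\sqrt{V^+})$ for $a>0$ and $E(a)=\Phi(a/\sqrt{V^-})$ for $a<0$, with $a/0=\pm\infty$. Also $E(0)=1/2$, unless $V^-=0$, in which case $E(0)=0$.

## 2. Earlier proofs and what is new

**Earlier converses.** The proofs I know for discrete channels use a different output law for each type (empirical law).

- Strassen [2] and Polyanskiy, Poor and Verdú [3] split the code into constant-composition subcodes.
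- Hayashi [1] mixes the output laws of all types. This scheme is still used in recent work [9].
- Tomamichel and Tan [4] add a net of output laws; see also the monograph [5]. Kostina and Verdú [6] extend this to costs when the optimal input is unique.

These proofs need continuity of $V$, a normal approximation that is uniform over types near the optimal set, and a uniform variance bound elsewhere. The Gaussian channel gets a separate argument. Several of them give logarithmic remainders, which Hayashi's theorem does not assert and which I do not claim.

**Earlier direct parts with cost.** These use constant-composition codes [1, 6], type-deviation convergence [8], or, in the Gaussian case, discretization [1] or an estimate of the output density of a spherical input [3]. The closest to ours is by Scarlett, Martinez and Guillén i Fàbregas [7]. Following Gallager [10, §7.3], they condition an i.i.d. word on shells of bounded width, whose probability they estimate by a multivariate local limit theorem.

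**What is new.** To my knowledge, the following two arguments are new.

1. *One cut replaces the types.* Relative to the optimal output law, the variance of a word is additive over its letters, like a cost. Words whose variance would beat $L(\varepsilon)$ by a fixed margin satisfy an extra linear constraint, and that constraint strictly lowers the capacity. The law of large numbers disposes of them. Hayashi uses two output laws for the Gaussian channel, cutting by power. Cutting by variance makes two laws suffice for every discrete memoryless channel.

2. *A shell of constant probability suffices.* The channel noise is uncorrelated with every function of the input. In the Gaussian limit it is therefore independent of a shell of width of order $\sqrt n$. One central limit theorem gives both the mass of the shell and the error probability on it.

Sections 3–5 are the complete proof for finite alphabets and for the Gaussian channel. They use no type counting, no continuity of $V$, no Berry–Esseen or local limit theorem, and no separate analysis of zero dispersion. The only limit theorems are those for i.i.d. variables with a fixed law.

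The same proof covers finite $\mathcal X$ and infinite $\mathcal Y$, except when a certain variance is infinite. Section 6 treats that exceptional case by a short argument that does count types. It also derives part (b) and the remaining coding theorems of [1].

## 3. Three standard facts

The first lemma concerns a single use of any channel; we apply it to $W^n$. Part (a) is Feinstein's argument [11]. Part (b) is the converse of Verdú–Han [12] and Hayashi–Nagaoka [13], written for $k$ output laws.

**Lemma 1.** Let $\gamma\in\mathbb R$.

(a) Let $X\sim\mu$ have output $Y\sim Q=\mu W$. Let $A$ be a measurable set of inputs and let $\varepsilon>0$. There is a code with words in $A$, maximal error at most $\varepsilon$, and size
$$M\ge e^\gamma\big(\varepsilon\mu(A)-\Pr[X\in A,\ i_Q(X,Y)\le\gamma]\big).$$

(b) For any code $x_1,\dots,x_M$ with average error at most $\varepsilon$, and any output laws $Q_1,\dots,Q_k$,
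$$\frac1M\sum_m\max_j W_{x_m}[i_{Q_j}\le\gamma]\le\varepsilon+\frac{ke^\gamma}M.$$

*Proof.* (a) For as long as possible, choose $x_m\in A$ such that
$$D_m=\{i_Q(x_m,\cdot)>\gamma\}\setminus(D_1\cup\dots\cup D_{m-1})$$
has $W_{x_m}(D_m)\ge1-\varepsilon$. If this never stops, we are done. Otherwise let $D$ be the union of the $M$ sets obtained. Every $x\in A$ then has $W_x(D)\ge\varepsilon-W_x[i_Q\le\gamma]$. Integrate over $A$ and use $\int_AW_x(D)\,d\mu\le Q(D)\le Me^{-\gamma}$.

(b) Let $D_m$ be the disjoint decoding sets. For each $j$,
$$W_{x_m}[i_{Q_j}\le\gamma]\le W_{x_m}(D_m^c)+e^\gamma(Q_1+\dots+Q_k)(D_m).$$
Take the maximum over $j$ and average over $m$. ∎

The second is the classical saddle-point property of capacity [10, 14].

**Lemma 2.** Suppose $P$ maximizes $I$ on a convex set $\Gamma$, with $I(P)<\infty$. Put $Q=PW$. Then $P'd_Q\le I(P)$ for all $P'\in\Gamma$, and every maximizer has output law $Q$.

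*Proof.* We use the identity
$$P'd_R=I(P')+D(P'W\|R),\tag{2}$$
valid for all laws $P'$ and $R$. For $0<t<1$, let $P_t=(1-t)P+tP'$ and $Q_t=P_tW$. Then
$$I(P)\ge I(P_t)=(1-t)Pd_{Q_t}+tP'd_{Q_t}\ge(1-t)I(P)+tP'd_{Q_t}.$$
So $P'd_{Q_t}\le I(P)$. Let $t\to0$ and use lower semicontinuity of relative entropy. If $I(P')=I(P)$, then (2) forces $P'W=Q$. ∎

For the Gaussian channel everything is explicit. If $Q=\mathcal N(0,1+s)$ with $s\ge0$, and $Y=u+Z$, then
$$i_Q(u,Y)=d_Q(u)+\frac{2uZ+s(1-Z^2)}{2(1+s)},\tag{3}$$
$$d_Q(u)=\tfrac12\log(1+s)+\frac{u^2-s}{2(1+s)},\qquad v_Q(u)=\frac{2u^2+s^2}{2(1+s)^2}.\tag{4}$$
By (2) and (4), the maximum of $I$ on $\{Pc\le s\}$ is $\frac12\log(1+s)$. It is attained by $\mathcal N(0,s)$, and every maximizer has $Pc=s$. Taking $s=S$ gives the stated values of $C$ and $V^\pm$.

**Lemma 3.** Fix $Q$. For infinitely many $n$, let $x=x^{(n)}$ be an admissible word of length $n$. Let $Y\sim W_x^n$ and
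$$T_n=\sum_{j=1}^n i_Q(x_j,Y_j)-nP_xd_Q.$$
Suppose either that $\mathcal X$ is finite and $d_Q$ is finite on the letters used, or that the channel is Gaussian and $Q=\mathcal N(0,1+s)$. Then:

(a) $T_n/n\to0$ in probability.

(b) If $v_Q$ is finite on the letters used, then along a subsequence $P_xv_Q\to\sigma^2$ and $T_n/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$, for some $\sigma\ge0$.

*Proof.* For finite $\mathcal X$, group the terms by letter. The letter $u$ contributes $nP_x(u)\le n$ i.i.d. centered variables whose law does not depend on $n$, and the groups are independent. Apply the law of large numbers to each group. For (b), take a subsequence along which $P_x$ converges and apply the central limit theorem to each group. A group with $P_x(u)\to0$ has variance $o(n)$ and disappears in the limit.

In the Gaussian case, (3) and rotation invariance of the noise show that $T_n$ has the law of
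$$\frac{2r_n\sum_jZ_j+s\sum_j(1-Z_j^2)}{2(1+s)},\qquad r_n=\frac{\|x\|}{\sqrt n}\le\sqrt S.$$
Apply the same two theorems to the i.i.d. vectors $(Z_j,1-Z_j^2)$, taking for (b) a subsequence along which $r_n$ converges. ∎

## 4. The direct part

**Proposition 4.** For arbitrary alphabets, let $P\in\Pi$, $Q=PW$ and $d=d_Q$. If $c,d\in L^2(P)$ and $V(P)<\infty$, then
$$\log M_{\max}(n,\varepsilon)\ge nI(P)+z\sqrt{nV(P)}-o(\sqrt n).$$

*Proof.* Fix $a<z\sqrt{V(P)}$ and $\delta>0$. Let $(X_j,Y_j)$ be i.i.d. input-output pairs with $X_j\sim P$. By the central limit theorem,
$$(\alpha_n,\beta_n,\zeta_n)=\frac1{\sqrt n}\sum_{j=1}^n\big(c(X_j)-Pc,\ \ d(X_j)-I(P),\ \ i_Q(X_j,Y_j)-d(X_j)\big)$$
converges in law to a centered Gaussian vector $(\alpha,\beta,\zeta)$. The third coordinate of each summand has conditional mean zero given $X_j$, so it is uncorrelated with the first two. Hence $\zeta\sim\mathcal N(0,V(P))$ is independent of $(\alpha,\beta)$.

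The set $A_n=\{\alpha_n\le0,\ |\beta_n|\le\delta\}\subset\mathcal X^n$ consists of admissible words. Put
$$p=\Pr[\alpha\le0,\ |\beta|\le\delta],\qquad q=\Pr[\zeta\le a].$$
By symmetry $p\ge\frac12\Pr[|\beta|\le\delta]>0$. By the choice of $a$, we have $q<\varepsilon$. Moreover,
$$P^n(A_n)\to p,\qquad\Pr[X^n\in A_n,\ \zeta_n\le a]\to pq.$$
These limits also hold in degenerate cases: neither $|\beta|$ has an atom at $\delta$ nor $\zeta$ at $a$, and if $c$ is $P$-a.s. constant then $\alpha_n\le0$ holds a.s.

Let $\gamma=nI(P)+(a-\delta)\sqrt n$. Since $i_{Q^n}=nI(P)+\sqrt n(\beta_n+\zeta_n)$, on $A_n$ the inequality $i_{Q^n}\le\gamma$ implies $\zeta_n\le a$. Lemma 1(a) with $\mu=P^n$ gives
$$M_{\max}(n,\varepsilon)\ge e^\gamma\big(p(\varepsilon-q)-o(1)\big).$$
As $a$ and $\delta$ were arbitrary, the proposition follows. ∎

The hypotheses hold for every $P\in\Pi$ when $\mathcal X$ is finite, by (1). They hold for $P=\mathcal N(0,S)$ on the Gaussian channel, by (4). This proves the lower bound in part (a).

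## 5. The converse

An optimal law exists: for finite $\mathcal X$, the function $I$ is continuous and $\Pi$ is compact. Let $Q$ be the common output law of the optimal inputs, and put $v=v_Q$. By Lemma 2,
$$Pd_Q\le C\ \text{ for all }P\in\Pi,\qquad Pv=V(P)\ \text{ for optimal }P.\tag{5}$$

For finite $\mathcal X$, delete the letters with $d_Q(u)=\infty$; by (5), no law in $\Pi$ uses them. In this section we assume that $v$ is finite on the remaining letters. This is automatic when $\mathcal Y$ is finite and for the Gaussian channel.

**The cut.** Fix $a>b>L(\varepsilon)$ and put
$$\Pi'=\{P\in\Pi:\ z\sqrt{Pv}\ge b\}.$$
The new condition confines the linear functional $Pv$ to a closed interval, so $\Pi'$ is convex. By (5), it contains no optimal law.

If $\Pi'$ is nonempty, then $I$ attains a maximum $C'<C$ on it. For finite $\mathcal X$, this holds because $\Pi'$ is compact. For the Gaussian channel, (4) shows that $z\sqrt{Pv}$ is a continuous monotone function of $Pc$ which is below $b$ at $Pc=S$. So $\Pi'=\{Pc\le s\}$ for some $s<S$, and $C'=\frac12\log(1+s)$.

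Let $Q'$ be the output law of a maximizer on $\Pi'$. Lemma 2 gives
$$Pd_{Q'}\le C'<C\quad\text{for all }P\in\Pi'.\tag{6}$$
If $\Pi'$ is empty, put $Q'=Q$.

**The bound.** Let $\gamma=nC+a\sqrt n$, and suppose that $M(n,\varepsilon)\ge2ne^\gamma$ for infinitely many $n$. For each such $n$, Lemma 1(b) gives an admissible word $x$ satisfying both
$$W_x^n\Big[\sum_ji_{Q'}(x_j,Y_j)\le\gamma\Big]\le\varepsilon+\frac1n,\qquad W_x^n\Big[\sum_ji_Q(x_j,Y_j)\le\gamma\Big]\le\varepsilon+\frac1n.\tag{7}$$

If $P_x\in\Pi'$ infinitely often, then along those $n$ the first probability tends to $1$, by (6) and Lemma 3(a). This contradicts (7).

So $z\sqrt{P_xv}<b$ for all large $n$ under consideration. The second sum in (7) has mean at most $nC$, by (5). Lemma 3(b) gives a subsequence and a number $\sigma\ge0$ with $z\sigma\le b<a$, along which
$$\liminf W_x^n\Big[\sum_ji_Q(x_j,Y_j)\le\gamma\Big]\ge\Pr[\mathcal N(0,\sigma^2)<a]>\Phi(z)=\varepsilon.$$
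(If $\sigma=0$, then $a>0$ and the middle term is $1$.) This also contradicts (7).

Hence $\log M(n,\varepsilon)<nC+a\sqrt n+\log(2n)$ for all large $n$. Since $a>L(\varepsilon)$ was arbitrary, the converse follows. ∎

The form of the channel was used only to obtain Lemma 3 and the existence of maximizers on $\Pi$ and $\Pi'$.

## 6. The remaining generality of Hayashi's statements

### 6.1 Finite input alphabet and a letter of infinite variance

If $\mathcal Y$ is infinite, a letter used by no optimal law may have $d_Q(u)<\infty$ and $v_Q(u)=\infty$. The proof in [1] uses these variances and so does not cover this case, but the statement does. Here we fall back on the classical choice of one output law per type [1, 2].

Keep $a>L(\varepsilon)$ and $\gamma=nC+a\sqrt n$. There are $k\le(n+1)^{|\mathcal X|}$ laws of the form $(P_xW)^n$. Suppose $M(n,\varepsilon)\ge kne^\gamma$ infinitely often. Lemma 1(b) then gives admissible words $x$ such that, with $P_n=P_x$ and $Q_n=P_nW$,
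$$W_x^n\Big[\sum_ji_{Q_n}(x_j,Y_j)\le\gamma\Big]\le\varepsilon+\frac1n.\tag{8}$$
Pass to a subsequence along which $P_n\to P\in\Pi$. The sum in (8) has mean $nI(P_n)\le nC$.

By (1), $v_{Q_n}(u)\le2+\log^2P_n(u)$. So the letters with $P(u)=0$ contribute variance $o(n)$. If $P(u)>0$, then $i_{Q_n}(u,\cdot)\to i_{PW}(u,\cdot)$ holds $W_u$-a.s. It also holds in $L^2(W_u)$, since (1) makes the squares uniformly integrable.

Thus, in the centered sum, we may drop the former letters and replace $Q_n$ by $PW$ for the latter, with an error of $o(\sqrt n)$ in $L^2$. Grouping by letter as in Lemma 3, the centered sum divided by $\sqrt n$ tends to $\mathcal N(0,V(P))$.

If $I(P)<C$, the probability in (8) therefore tends to $1$. If $I(P)=C$, then $z\sqrt{V(P)}<a$, and its lower limit exceeds $\varepsilon$. Both contradict (8). Since $\log(kn)=o(\sqrt n)$, part (a) is proved in full. ∎

### 6.2 Part (b), and why it needs a condition on the cost

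By Proposition 4, it suffices to show that $d=d_{PW}$ lies in $L^2(P)$. Lemma 2, applied to point masses, gives $0\le d(u)\le C$ whenever $c(u)\le K$. If no letter costs less than $K$, then $c=K$ holds $P$-a.s., and we are done.

Otherwise fix $u_0$ with $c(u_0)<K$. For $c(u)>K$, apply Lemma 2 to the mixture of $u$ and $u_0$ whose cost is $K$. This gives
$$0\le d(u)\le C\,\frac{c(u)-c(u_0)}{K-c(u_0)}.$$
So $c\in L^2(P)$ implies $d\in L^2(P)$, and (b) is proved. ∎

**A counterexample with $Pc^2=\infty$.** Let $\ell_k=2^{8^k}$ for $k\ge1$. Define a law $P$ on a countable alphabet as follows. Group $k$ has $2^{\ell_k-k}/\ell_k$ letters, each of probability $2^{-\ell_k}$. One further letter carries the remaining mass, which exceeds $1/2$.

Take the noiseless channel, with $c=-\log P$ and $K=Pc$. Group $k$ contributes $2^{-k}\log2$ to $K$, so $K<\infty$. Every $P'\in\Pi$ has $I(P')=P'c-D(P'\|P)\le K$. So $P$ is the unique optimal law, $C=K$ and $V(P)=0$. The unrestricted claim would give $\log M(n,\varepsilon)\ge nK-o(\sqrt n)$.

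Let $n=\ell_k^7$ with $k$ large, and put $\eta=2^{-k}\log2$. Letters in groups beyond $k$ cost more than $nK$, so no admissible word contains them. On the set $B$ of the other letters, $c\le\ell_k$ and $\sum_BP(u)c(u)=K-\eta$. Put $s=\eta/(2\ell_k^2)$. Since $e^t\le1+t+t^2$ on $[0,1]$,
$$\sum_{u\in B}e^{-(1-s)c(u)}=\sum_{u\in B}P(u)e^{sc(u)}\le1+s(K-\eta)+s^2\ell_k^2.$$
Each admissible word has $\prod_je^{-(1-s)c(x_j)}\ge e^{-(1-s)nK}$. So the number $N$ of admissible words satisfies
$$\log N\le nK-n(s\eta-s^2\ell_k^2)=nK-\tfrac14\eta^2\ell_k^{3/2}\sqrt n.$$
On a noiseless channel $M(n,\varepsilon)\le N/(1-\varepsilon)$. Since $\eta^2\ell_k^{3/2}\to\infty$, the unrestricted claim fails for every $\varepsilon\in(0,1)$.

### 6.3 The general formula and Markov noise

The proof above does not use Hayashi's information-spectrum formulas [1, Theorems 6–9]. For completeness we derive them from Lemma 1. This is the argument of [12, 13], and no novelty is claimed.

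Take any sequence of channels, with inputs restricted to the admissible ones. Fix $R$ and $\beta>0$, and put $\gamma_n(a)=nR+an^\beta$. Say that a code sequence *has rate $a$* if $\liminf(\log M_n-nR)/n^\beta\ge a$. Let $E(a)$ be the infimum of the $\limsup$ error at rate $a$. Let $\Lambda(\varepsilon)$ be the supremum of rates with $\limsup$ error at most $\varepsilon$.

For sequences $\mathbf P=(P_n)$ and $\mathbf Q=(Q_n)$ of input and output laws, put
$$J(a|\mathbf P,\mathbf Q)=\limsup_n\Pr[i_{Q_n}(X,Y)<\gamma_n(a)],\qquad X\sim P_n.$$
Write $J(a|\mathbf P)$ when each $Q_n$ is the output law of $P_n$. With $a-$ denoting the left limit, the formulas are
$$E(a)=\inf_{\mathbf P}J(a-|\mathbf P)=\inf_{\mathbf P}\sup_{\mathbf Q}J(a-|\mathbf P,\mathbf Q),$$
$$\Lambda(\varepsilon)=\sup_{\mathbf P}\sup\{a:J(a|\mathbf P)\le\varepsilon\}=\sup_{\mathbf P}\inf_{\mathbf Q}\sup\{a:J(a|\mathbf P,\mathbf Q)\le\varepsilon\}.$$

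*Proof.* Apply Lemma 1(a) with $\mu=P_n$, $A$ the set of all inputs, $\gamma=\gamma_n(a)-1$, and error $\Pr[i\le\gamma]+1/n$. The codes have size at least $e^\gamma/n$. So they have rate $a$ and $\limsup$ error at most $J(a|\mathbf P)$. Using $a_n\uparrow a$ slowly enough improves this to $J(a-|\mathbf P)$.

Conversely, take codes of rate $a$ and $\limsup$ error $\varepsilon$, and let $P_n$ be the law of a uniformly chosen codeword. Lemma 1(b) with $k=1$ gives $J(a'|\mathbf P,\mathbf Q)\le\varepsilon$ for all $a'<a$ and all $\mathbf Q$. Since $\mathbf Q$ may be the output sequence of $\mathbf P$, these two bounds give both formulas. ∎

Now let the channel add noise $Z^n\sim p_n$ on $(\mathbb Z/m)^n$. The uniform input has uniform output. For uniform $Q_n$,
$$i_{Q_n}=n\log m+\log p_n(Z^n),$$
whatever the input. So both formulas reduce to the law of this one variable, as in [1, Theorems 10 and 11].

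Suppose the noise is an irreducible Markov chain with entropy rate $H$. The central limit theorem for finite irreducible chains [15], applied to consecutive pairs of states, gives
$$\frac{\log p_n(Z^n)+nH}{\sqrt n}\Rightarrow\mathcal N(0,\sigma^2),\qquad\sigma^2=\lim_n\frac1n\operatorname{Var}\log p_n(Z^n).$$
Taking $R=\log m-H$ and $\beta=1/2$ yields $\Lambda(\varepsilon)=\sigma\Phi^{-1}(\varepsilon)$ for $0<\varepsilon<1$, and $E(a)=\Phi(a/\sigma)$ when $\sigma>0$. This is [1, Theorem 4].

The variance printed in [1] keeps only the covariances at lags $0$ and $1$, and must be replaced by $\sigma^2$. For example, take the transition matrix with rows $(0,1)$ and $(\frac12,\frac12)$. The covariance at lag $k$ is $\frac29(-\frac12)^k\log^22$. The printed expression is then $0$, whereas $\sigma^2=\frac2{27}\log^22$.
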